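\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fe{\mathfrak{e}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fn{\mathfrak{n}}
\def\fu{\mathfrak{u}}
\def\bZ{\mathbb{Z}}
\def\ad{\operatorname{ad}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\rad{\operatorname{rad}}

\title[Endotrivial modules for unipotent groups]{Endotrivial modules for
infinitesimal unipotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carlson and Nakano showed that, apart from a few cases of small rank, the
endotrivial modules for the first Frobenius kernel of a maximal unipotent
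subgroup of a semisimple group are the syzygies of the trivial module, up to
free summands. In this paper we prove their theorem by induction on the
dimension of a restricted Lie algebra. The argument uses ranks of linear maps
and two results of Dade on $k[X,Y]/(X^p,Y^p)$. It needs no support varieties,
no connectedness theorem and no tables of roots. For $p$ odd it applies to
every noncyclic unipotent restricted Lie algebra, and for $p=2$ it removes the
exception in type $B_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be the group algebra of a finite group scheme over an algebraically
closed field $k$ of characteristic $p>0$. An $A$-module $M$ is called
endotrivial when $\End_k(M)$ is the direct sum of the trivial module and a
projective module. Modulo projective summands, such modules form a group $T(A)$
under the tensor product. This group contains the class of the syzygy
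$\Omega(k)$, and when $A$ is local the basic question is whether that class
generates it.

Dade \cite{D} proved that it does for abelian $p$-groups, and Carlson and
Th\'evenaz \cite{CT1,CT2,CT3} determined $T(A)$ for all $p$-groups. Carlson and
Nakano \cite{CN} took up the question for other group schemes. Let $U$ be the
unipotent radical of a Borel subgroup in a semisimple group with root system
$\Phi$, and let $U_1$ be its first Frobenius kernel. Their main theorem
\cite[Theorem 5.7]{CN} says that $T(U_1)\cong\bZ$, with generator $\Omega(k)$,
unless $\Phi=A_1$, or $p=2$ and $\Phi$ is $A_2$ or $B_2$. They deduce it from a
criterion for unipotent group schemes \cite[Theorem 4.6]{CN}. The conclusion was
extended to all noncyclic unipotent restricted Lie algebras by Benson and
Carlson \cite{BC} for $p\geq5$, and by Chang and Farnsteiner \cite{CF} for
$p\geq3$.

The proofs in \cite{CN} and \cite{CF}, the second of which builds on \cite{BC},
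share a plan. Dade's theorem attaches an integer to the restriction of $M$ to
each two-dimensional elementary subalgebra. One shows that this integer is
locally constant, proves that a variety of such subalgebras is connected, and
then passes back to the whole algebra. In \cite{CN} this involves the theory of
$p$-points and a case analysis based on a table of roots. In \cite{CF} it
involves degree functions of modules and a connectedness theorem whose case
$p=3$ requires an explicit calculation with nullcones.

Our aim is to give a proof in which that variety does not appear. We fix an
ideal $\fn$ of codimension two and look only at the maximal subalgebras
containing it. Either there is just one, or they form a projective line. By
induction each of them attaches an integer to $M$, and a rank inequality shows
that these integers agree. Dade's lemma for the two-dimensional quotient by
$\fn$ then finishes the step. The only obstacle is a cyclic maximal subalgebra,
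on which the integer is ambiguous. For $p$ odd the algebra then contains a
single elementary plane, so there is nothing to compare. For $p=2$ we get around
the obstacle with an elementary ideal of dimension three.

Several ingredients are borrowed. Counting free summands by the rank of a socle
element, the semicontinuity of that rank, the passage from $M$ to $z^{p-1}M$ for
a central element $z$, and the treatment of cyclic planes all occur in
\cite{CN}, and have antecedents in the work of Dade and of Carlson and
Th\'evenaz. Chang and Farnsteiner use maximal subalgebras, cyclic ideals and
semilinearity of the $p$-map to prove their connectedness theorem. Our step in
characteristic two imitates a familiar argument with normal elementary abelian
subgroups of $p$-groups (cf.\ \cite{GM}). The simplification comes from running
the induction on the module itself, one projective line at a time.

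The paper is arranged as follows. Section 2 contains three counting lemmas. In
Section 3 we state Dade's results and prove a reduction that works for any
nonzero proper ideal. The induction is carried out in Section 4. The theorem of
Carlson and Nakano is Theorem \ref{main} in Section 5, where we also correct the
value of $T(U_1)$ in type $B_2$ for $p=2$. Section 6, which is not needed for
that theorem, shows that the counting lemmas give their general criterion as
well. We close with a question. Numbered references to \cite{CN} are to the
arXiv version of 2009.

\section{Notation and preliminaries}

In this section we collect the linear algebra that we need. The field $k$ is
algebraically closed of characteristic $p>0$, and all algebras and modules have
finite dimension.

Let $A$ be a local $k$-algebra whose socle is spanned by one element $\sigma_A$.
Such an algebra is self-injective. The group algebra of a finite unipotent group
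scheme is an example. We call an $A$-module $M$ \emph{stably trivial} if it is
the direct sum of $k$ and a free module, and we put
\[
c_A(M)=\dim M-\dim A\cdot\dim\sigma_AM .
\]

\begin{lemma}\label{count}
We have $c_A(M)\geq0$, with equality if and only if $M$ is free. If $A\neq k$,
then $M$ is stably trivial if and only if $c_A(M)=1$.
\end{lemma}

\begin{proof}
Choose $m_1,\dots,m_r\in M$ so that the $\sigma_Am_i$ form a basis of
$\sigma_AM$. The corresponding map $A^r\to M$ is injective on the socle. So it
is a split injection, and a complement to its image has dimension $c_A(M)$. For
the converse implications, note that $c_A$ is additive, that $c_A(A)=0$, and
that $c_A(k)=1$ if $A\neq k$.
\end{proof}

\begin{lemma}\label{tower}
Let $B\neq k$ be a subalgebra of $A$, also with one-dimensional socle. Assume
that $A$ is free as a right $B$-module and that $\sigma_B$ is central in $A$.
Put $\bar A=A/A\rad B$ and $W=\sigma_BM$. Then $W$ is an $\bar A$-module, we may
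take $\sigma_A=\tau\sigma_B$ for any lift $\tau$ of $\sigma_{\bar A}$, and
\[
c_A(M)=c_B(M)+\dim B\cdot c_{\bar A}(W).
\]
In particular, if $M$ is stably trivial over $B$, then it is stably trivial over
$A$ if and only if $W$ is free over $\bar A$.
\end{lemma}

\begin{proof}
By freeness, the annihilator of the central element $\sigma_B$ is $A\rad B$.
This is therefore a two-sided ideal which kills the submodule $W$, and
multiplication by $\sigma_B$ embeds $\bar A$ in $A$ as a left ideal. Hence
$\bar A$ has one-dimensional socle and $\tau\sigma_B$ spans the socle of $A$.
The formula follows from $\sigma_AM=\sigma_{\bar A}W$ and
$\dim A=\dim B\cdot\dim\bar A$.
\end{proof}

\begin{lemma}\label{cyclic}
Let $M$ be a module for $C=k[X]/(X^{p^2})$, and let $B=k[X^p]\subset C$.
\begin{itemize}
\item[(a)] If $M$ is free over $B$, then it is free over $C$.
\item[(b)] If $M$ is stably trivial over $B$ and $\dim M\equiv1\pmod{p^2}$, then
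it is stably trivial over $C$.
\end{itemize}
\end{lemma}

\begin{proof}
On a Jordan block of size $j$, the kernel of $X^p$ has dimension $\min(j,p)$. If
the block is free over $B$, then $j=p\min(j,p)$, so $j=p^2$. This proves (a). In
(b) it shows that exactly one block has size less than $p^2$, and the congruence
forces that size to be $1$.
\end{proof}

From now on $\fg$ denotes a \emph{unipotent} restricted Lie algebra, meaning
that every element is killed by some iterate of the $p$-map. Its subalgebras and
ideals are always taken to be closed under the $p$-map. We use the following
standard facts (see \cite{SF}). The Lie algebra $\fg$ is nilpotent, and if it is
nonzero it has a central element $z\neq0$ with $z^{[p]}=0$. Hence every ideal
belongs to a complete flag of ideals. The restricted enveloping algebra $u(\fg)$
is local of dimension $p^{\dim\fg}$, its socle is spanned by one element
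$\sigma_\fg$, and it is free on either side over $u(\fh)$ for each subalgebra
$\fh$. We write ``on $\fh$'' for ``over $u(\fh)$''.

If $\fn$ is a nonzero ideal, then Lemma \ref{tower} applies with $A=u(\fg)$,
$B=u(\fn)$ and $\bar A=u(\fg/\fn)$. Indeed, for $x\in\fg$ and $y\in\fn$ we have
$y[x,\sigma_\fn]=[x,y\sigma_\fn]-[x,y]\sigma_\fn=0$. So the nilpotent operator
$\ad x$ preserves the line $k\sigma_\fn$, and therefore kills it.

We call $\fg$ \emph{elementary} if its bracket and $p$-map vanish, and
\emph{cyclic} if it is spanned by $x,x^{[p]},x^{[p]^2},\dots$ for some $x$. A
\emph{plane} is a unipotent restricted Lie algebra of dimension two. A plane is
abelian, and there are two possibilities. If it is elementary, its restricted
enveloping algebra is
\[
R=k[X,Y]/(X^p,Y^p).
\]
Otherwise it is cyclic, its restricted enveloping algebra is the algebra $C$ of
Lemma \ref{cyclic}, and its only one-dimensional subalgebra is spanned by $X^p$.

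\section{Generalities on endotrivial modules}

In this section $A\neq k$ is the group algebra of a finite unipotent group
scheme. An endotrivial module $M$ has dimension prime to $p$, because
$(\dim M)^2\equiv1\pmod{\dim A}$. Its syzygies $\Omega^m(M)$ and its
restrictions to subgroup schemes are again endotrivial.

We say that $M$ has \emph{type} $m$ if $\Omega^{-m}(M)$ is stably trivial. Thus
$T(A)$ is infinite cyclic with generator $\Omega(k)$ precisely when every
endotrivial module has exactly one type. If $A$ is free over a subalgebra $B$,
then syzygies commute with restriction to $B$ up to free summands. In particular
a module of type $m$ over $A$ has type $m$ over $B$.

The next theorem is the only result on endotrivial modules or on the detection
of freeness that we quote for Theorem \ref{main}. It is the rank two case of
\cite[Lemma 11.8 and Theorem 10.1]{D}.

\begin{thm}[Dade]\label{dade}
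\leavevmode
\begin{itemize}
\item[(a)] An $R$-module is free if it is free over $k[v]$ for every nonzero
$v\in kX+kY$.
\item[(b)] Every endotrivial module for the group $\bZ/p\times\bZ/p$ is the
direct sum of some $\Omega^m(k)$ and a free module.
\end{itemize}
\end{thm}

The group algebra in (b) is $R$, but its coproduct is not that of an elementary
plane. This makes no difference \cite{CFP}, as one can see directly from an idea
of Carlson \cite{C}.

\begin{lemma}\label{plane}
An endotrivial module for an elementary plane has exactly one type.
\end{lemma}

\begin{proof}
Let $\dim M$ be prime to $p$. For either coproduct on $R$, the trace gives a
splitting $\End_k(M)=k\oplus P$. Taking homomorphisms modulo those that factor
through a projective, we get
$\underline{\End}_R(M)\cong k\oplus\underline{\Hom}_R(k,P)$. The last term is
the socle of the nonfree part of $P$. So $M$ is endotrivial if and only if
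$\underline{\End}_R(M)=k$, a condition that does not involve the coproduct. By
Theorem \ref{dade}(b), $M$ then has a type. The type is unique because
$\Omega^m(k)$ needs $m+1$ generators for $m\geq0$, and so is not $k$ for $m>0$.
\end{proof}

The following reduction holds for all modules, endotrivial or not.

\begin{prop}\label{reduce}
Let $\fa$ be a nonzero proper ideal of $\fg$. Suppose that a $u(\fg)$-module $M$
is stably trivial on every subalgebra that contains $\fa$ with codimension one.
Then $M$ is stably trivial on $\fg$.
\end{prop}

\begin{proof}
We use induction on $\dim\fg/\fa$, which we may assume is at least two. Choose
an ideal $\fn\supseteq\fa$ of codimension two in $\fg$. By induction, $M$ is
stably trivial on every subalgebra $\fh$ strictly between $\fn$ and $\fg$, and
hence on $\fn$. By Lemma \ref{tower}, $W=\sigma_\fn M$ is free on every
one-dimensional subalgebra $\fh/\fn$ of the plane $\fg/\fn$. So $W$ is free on
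$\fg/\fn$, by Theorem \ref{dade}(a) if this plane is elementary and by Lemma
\ref{cyclic}(a) if it is cyclic. Now apply Lemma \ref{tower} again.
\end{proof}

\section{Unipotent restricted Lie algebras}

In this section we carry out the induction. We write $T(\fg)$ for $T(u(\fg))$.
The first lemma describes the case in which the inductive step is unavailable.

\begin{lemma}\label{one}
Assume that $p$ is odd or that $\fg$ is abelian. If $\fg$ is not cyclic but has
a cyclic subalgebra $\fc$ of codimension one, then
$\fe=\{v\in\fg\mid v^{[p]}=0\}$ is an elementary plane.
\end{lemma}

\begin{proof}
Let $x$ generate $\fc$, and let $\fc'$ be the span of
$x^{[p]},x^{[p]^2},\dots$. As $\fg$ is nilpotent, $\fc$ is an ideal. It is
abelian, so $(\ad x)^2=0$ and $\fc'$ is central. The quotient $\fg/\fc'$ is a
plane, so $[\fg,\fg]\subseteq\fc'$ is central too. By our assumption and
Jacobson's formula, the $p$-map of $\fg$ is semilinear.

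Its image is a subspace lying between $\fc'$ and $\fc$. The image does not
contain $x$, since an element $y$ with $y^{[p]}=x$ would generate $\fg$. So the
image is $\fc'$, and the kernel $\fe$ has dimension two. Finally, $\fe$ is
abelian because it contains a nonzero central element.
\end{proof}

\begin{thm}\label{odd}
Assume that $p$ is odd or that $\fg$ is abelian. If $\fg$ is not cyclic, then
$T(\fg)\cong\bZ$, generated by $\Omega(k)$.
\end{thm}

\begin{proof}
Let $M$ be endotrivial. We show by induction on $\dim\fg$ that $M$ has exactly
one type. In both cases below, uniqueness follows by restriction to the
subalgebras considered, so we need only find a type.

Suppose first that some subalgebra of codimension one is cyclic. This includes
the case $\dim\fg=2$. Let $\fe$ be as in Lemma \ref{one}. By Lemma \ref{plane}
we may replace $M$ by a syzygy and assume that it is stably trivial on $\fe$.
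Then $\dim M\equiv1\pmod{p^2}$. Choose a nonzero $z\in\fe$ that is central in
$\fg$. A plane in $\fg$ containing $z$ is either $\fe$ or cyclic, and $M$ is
stably trivial on the cyclic ones by Lemma \ref{cyclic}(b). By Proposition
\ref{reduce} with $\fa=kz$, it is stably trivial on $\fg$.

Now suppose that no subalgebra of codimension one is cyclic. Choose an ideal
$\fn$ of codimension two; it is nonzero. By induction, $M$ has exactly one type
on each subalgebra strictly between $\fn$ and $\fg$. We claim that these types
agree. If $\fg/\fn$ is cyclic, there is only one such subalgebra. Otherwise the
subalgebras are the $\fh_v=\fn+kv$ for $v\in\fg\setminus\fn$, and
$\sigma_{\fh_v}=v^{p-1}\sigma_\fn$. Fix $m$ and put $N=\Omega^{-m}(M)$. Since
$\dim N$ is prime to $p$, the module $N$ is not free on $\fh_v$. So by Lemma
\ref{count}, $M$ has type $m$ on $\fh_v$ if and only if
\[
p^{\dim\fg-1}\cdot\dim\bigl(v^{p-1}\sigma_\fn N\bigr)\ \geq\ \dim N-1 .
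\]
This is a lower bound on the rank of a matrix whose entries are polynomials in
$v$, so it defines a Zariski open subset of $\fg\setminus\fn$. The subsets for
different $m$ are disjoint, whereas any two nonempty open subsets of a vector
space meet. Hence just one value $m$ occurs, as claimed. By Proposition
\ref{reduce} with $\fa=\fn$, the module $\Omega^{-m}(M)$ is stably trivial on
$\fg$.
\end{proof}

For $p$ odd this recovers the unipotent case of \cite[Theorem B]{CF} over $k$.
In characteristic two, two more applications of Proposition \ref{reduce} bring
us back to abelian algebras.

\begin{thm}\label{two}
Assume that $p=2$ and that $\fg$ has an elementary ideal $\fa$ of dimension
three. Then $T(\fg)\cong\bZ$, generated by $\Omega(k)$.
\end{thm}

\begin{proof}
An endotrivial module $M$ has exactly one type on $\fa$ by Theorem \ref{odd},
and we may assume that this type is $0$. We must show that $M$ is stably trivial
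on $\fg$. By Proposition \ref{reduce} it is enough to treat a subalgebra
$\fb=\fa\oplus kx$.

As $x^{[2]}\in\fa$, the operator $\ad x$ has square zero on $\fa$. So it kills a
plane $\fe\subset\fa$, and $\fe$ is central in $\fb$. Every three-dimensional
subalgebra $\fh$ of $\fb$ containing $\fe$ is therefore abelian and not cyclic.
By Theorem \ref{odd}, $M$ has a type on $\fh$, and restriction to $\fe$ shows
that this type is $0$. Proposition \ref{reduce}, applied to the ideal $\fe$ of
$\fb$, completes the proof.
\end{proof}

\section{Infinitesimal unipotent subgroups of semisimple groups}

In this section $U$ is the unipotent radical of a Borel subgroup of a semisimple
algebraic group over $k$, and $\Phi^+$ is the set of roots of $U$, taken as the
positive system in the root system $\Phi$. The group algebra of $U_1$ is
$u(\fu)$, where $\fu=\operatorname{Lie}U$ is unipotent \cite{J}. The Lie algebra
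$\fu$ has a basis of root vectors $x_\beta$, $\beta\in\Phi^+$, with
$x_\beta^{[p]}=0$. The bracket $[x_\beta,x_\gamma]$ is a multiple of
$x_{\beta+\gamma}$ if $\beta+\gamma$ is a root, and is zero otherwise.

\begin{lemma}\label{roots}
If $|\Phi^+|\geq4$, then $\fu$ has an elementary ideal of dimension three.
\end{lemma}

\begin{proof}
List the positive roots as $\beta_1,\beta_2,\dots$ in order of nonincreasing
height. A root $\beta_i+\beta_j$ precedes both of its summands. So the first
three root vectors span an ideal, and this ideal is elementary unless
$\beta_1=\beta_2+\beta_3$. Suppose that this equation holds. The heights of the
positive roots form an interval, so those of $\beta_1$ and $\beta_2$ differ by
at most one. Hence $\beta_3$ has height one, and so does $\beta_4$. After
exchanging $\beta_3$ and $\beta_4$ in the list, the equation no longer holds.
\end{proof}

We can now prove the main result.

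\begin{thm}\label{main}
Suppose that $\Phi$ has rank at least two, and that $\Phi\neq A_2$ if $p=2$.
Then $T(U_1)\cong\bZ$, generated by $\Omega(k)$.
\end{thm}

\begin{proof}
The $p$-map kills two independent root vectors, so $\fu$ is not cyclic. Theorem
\ref{odd} therefore applies if $p$ is odd or $\fu$ is abelian. If $p=2$ and
$\fu$ is not abelian, then $|\Phi^+|\geq4$ because $\Phi\neq A_2$, and we use
Lemma \ref{roots} and Theorem \ref{two}.
\end{proof}

\begin{rem}
Both exclusions are necessary. In type $A_1$ the group $T(U_1)$ is finite. In
type $A_2$ with $p=2$, the algebra $u(\fu)$ is isomorphic to the group algebra
of the dihedral group of order $8$, and $T(U_1)\cong\bZ\oplus\bZ$
\cite[Remark 4.7]{CN}.

Type $B_2$ with $p=2$ is covered by the theorem, although
\cite[Remark 5.5]{CN} asserts that $T(U_1)\cong\bZ\oplus\bZ$ there too. The
discrepancy comes from the relations $[x_\alpha,x_\beta]=x_{\alpha+\beta}$ and
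$[x_\alpha,x_{\alpha+\beta}]=x_{2\alpha+\beta}$ used in
\cite[Proposition 5.4]{CN}. These cannot both hold in characteristic two, since
$(\ad x_\alpha)^2=\ad x_\alpha^{[2]}=0$.
\end{rem}

\section{Unipotent finite group schemes with linear $p$-points}

In this section we prove the criterion \cite[Theorem 4.6]{CN}. Its hypotheses
are stated in terms of $p$-points, so here we must use them. We follow the
outline of the original proof, with the lemmas of Section 2 in place of its
calculations with bases and determinants.

A \emph{$p$-point} of the group algebra $A$ of a finite group scheme is a flat
algebra map $k[t]/(t^p)\to A$ that factors through the group algebra of a
unipotent abelian subgroup scheme. Two $p$-points are \emph{equivalent} if the
same $A$-modules become free on restriction along them. We quote two results.
\begin{itemize}
\item[(P1)] A module is projective if it is free along every $p$-point
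\cite{FP1,FP2}.
\item[(P2)] Along any $p$-point, an endotrivial module has exactly one nonfree
Jordan block, of size $1$ or $p-1$ \cite[Theorem 5.6]{CFP}.
\end{itemize}
The conditions below are contained in \cite[Hypotheses 4.1, 4.3 and 4.5]{CN}.

\begin{hyp}\label{hyp}
Let $A$ be the group algebra of a finite unipotent group scheme, and let
$u_1,\dots,u_n\in A$, where $z=u_n$ is central and $z^p=0$. Write
$v_a=\sum_{i<n}a_iu_i$ and $\mathcal V=\{[a]\in\mathbb P^{n-2}\mid v_a^p=0\}$.
Assume the following.
\begin{itemize}
\item[(i)] Each nontrivial linear combination $v$ of the $u_i$ with $v^p=0$
defines a $p$-point $t\mapsto v$, and every $p$-point is equivalent to one of
these.
\item[(ii)] The variety $\mathcal V$ is nonempty and connected.
\item[(iii)] The ideal $Az$ is a Hopf ideal. Let $q\colon A\to\bar A=A/Az$ be
the quotient map. Each $p$-point $\alpha$ of $\bar A$ either is equivalent to a
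$p$-point $q\beta$, where $\beta$ is a $p$-point of $A$, or satisfies
$\alpha(t)=q(x)$, where $x^p=yz$ for a unit $y$ of $A$.
\end{itemize}
\end{hyp}

\begin{thm}\label{criterion}
Under Hypothesis \ref{hyp}, $T(A)\cong\bZ$, generated by $\Omega(k)$.
\end{thm}

\begin{proof}
Let $M$ be endotrivial. For $[a]\in\mathcal V$, map $R$ to $A$ by
$X\mapsto v_a$ and $Y\mapsto z$. By (i) and Theorem \ref{dade}(a), $A$ is free
over $R$, so the image $R_a$ is a copy of $R$. Give $R$ the coproduct of an
elementary plane and write $\End_k(M)=k\oplus P$ for the resulting $R$-module.
By (i) and (P2), $P$ is free over $k[v]$ for each nonzero $v\in kX+kY$, and so
it is free. By Lemma \ref{plane}, $M$ has exactly one type on $R_a$.

By Lemma \ref{count}, this type is $m$ if and only if
$p^2\dim(v_a^{p-1}z^{p-1}N)\geq\dim N-1$, where $N=\Omega^{-m}(M)$. This is an
open condition on $[a]$, so by (ii) the type is constant. We may assume that it
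is $0$, and it remains to show that $M$ is stably trivial. Note that $M$ is
stably trivial over $k[z]$, that $\dim M\equiv1\pmod{p^2}$, and that each $v_a$
acts freely on $W=z^{p-1}M$. By Lemma \ref{tower} and (P1), it suffices to show
that $W$ is free along every $p$-point $\alpha$ of $\bar A$.

Suppose that $\alpha$ is equivalent to $q\beta$. By (i), $\beta$ is equivalent
to $t\mapsto v$ for a linear combination $v$ of the $u_i$. Since $\bar A$ is
free along $\beta$, we have $v\notin kz$. So $v$ acts on $W$ as some $v_a$ with
$[a]\in\mathcal V$. Hence $W$ is free along $\beta$, and therefore along
$\alpha$.

Otherwise $\alpha(t)=q(x)$ with $x^p=yz$. Then $x^{p^2}=0$, and $x^p$ has the
same Jordan type on $M$ as $z$. By Lemma \ref{cyclic}(b), $M$ is stably trivial
over $k[X]/(X^{p^2})$, with $X$ acting as $x$. So $W=x^{p(p-1)}M$ is free along
$\alpha$.
\end{proof}

\section{An open problem}

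The induction of Section 4 works because every line in an elementary quotient of
$\fg$ comes from a subalgebra. This has no direct analogue in greater height.
The second Frobenius kernel of $\mathbb G_a$ has group algebra $R$, but it has
only one subgroup scheme of order $p$. Is there a substitute for Proposition
\ref{reduce} that applies to the higher Frobenius kernels $U_r$? Carlson and
Nakano \cite[Section 10]{CN} ask whether $\Omega(k)$ generates $T(U_r)$ for
$r\geq2$, and the present argument does not decide this.

\end{document}
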